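# A short proof of Drelichman's interpolation theorem for $A_1$ weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** Drelichman identified the real interpolation space between weighted $L^1$ and $W^{1,1}$ spaces on an arbitrary proper subdomain of $\mathbb R^n$, for weights equal to an $A_1$ weight times a power of the distance to the boundary. We give a short, self-contained proof based on two pointwise inequalities in which no weight appears. It needs no Whitney decomposition, partition of unity, Riesz potential or dyadic summation. It also computes the $K$-functional at each scale and gives constants independent of the domain and of the smoothness parameter.

## 1. Statement and background

Let $\Omega\subsetneq\mathbb R^n$ be a nonempty open set. Put $d(x)=\operatorname{dist}(x,\partial\Omega)$ and $\delta(x,y)=\min\{d(x),d(y)\}$. Fix $\alpha\ge0$, $0<\tau<1$ and $\omega\in A_1$. Thus $\omega$ is positive a.e. and locally integrable on $\mathbb R^n$, and there is a constant $[\omega]$ such that, for a.e. $y$,
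$$
\int_{B(y,r)}\omega(x)\,dx\le[\omega]\,|B(y,r)|\,\omega(y)\qquad\text{for all }r>0. \tag{1}
$$

For scalar or vector functions on $\Omega$, write
$$
\|f\|=\int_\Omega|f(x)|\,d(x)^\alpha\omega(x)\,dx .
$$
Let
$$
X=\{f:\|f\|<\infty\},\qquad Y=\{h\in X\cap W^{1,1}_{\rm loc}(\Omega):\|d\,\nabla h\|<\infty\}.
$$
By (1), $\omega$ is locally bounded away from zero, so $X\subset L^1_{\rm loc}(\Omega)$. For $0<s<1$, the space $(X,Y)_{s,1}$ consists of the $f\in X$ with finite norm
$$
\|f\|_{s,1}=\int_0^\infty K(f,t)\,\frac{dt}{t^{1+s}},\qquad
K(f,t)=\inf_{h\in Y}\big(\|f-h\|+t\|h\|+t\|d\,\nabla h\|\big).
$$
The two fractional seminorms are
$$
[f]_{\rm loc}=\int_\Omega\int_{|x-y|<\tau d(x)}\frac{|f(x)-f(y)|}{|x-y|^{n+s}}\,dy\;d(x)^{\alpha+s}\omega(x)\,dx,
$$
$$
[f]_{\rm full}=\int_\Omega\int_\Omega\frac{|f(x)-f(y)|}{|x-y|^{n+s}}\,\delta(x,y)^{\alpha+s}\,dy\;\omega(x)\,dx .
$$

Throughout, the constants in $\lesssim$ and $\approx$ depend only on $n,\alpha,\tau$ and $[\omega]$. Constants $C_n$ depend only on $n$, and $v_n$ is the volume of the unit ball.

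**Theorem.** *For every $f\in X$ and $0<s<1$,*
$$
\|f\|_{s,1}\;\approx\;\frac{\|f\|}{s(1-s)}+[f]_{\rm loc}\;\approx\;\frac{\|f\|}{s(1-s)}+[f]_{\rm full}. \tag{2}
$$
*In particular, in the notation of* [D] *and with equivalent norms,*
$$
\big(L^1_\omega(\Omega,d^\alpha),W^{1,1}_\omega(\Omega,d^\alpha,d^{\alpha+1})\big)_{s,1}
=\widetilde W^{s,1}_\omega(\Omega,d^\alpha,d^{\alpha+s})
=W^{s,1}_\omega(\Omega,d^\alpha,\delta^{\alpha+s}).
$$

### Previous work

The identity of these spaces is the main theorem of Drelichman [D, Theorem 3.1]. Acosta, Drelichman and Durán [ADD, Theorem 1.1] had proved it for $\omega\equiv1$ on bounded domains, for all exponents $1\le p<\infty$. I know of no other proof of the weighted theorem.

To bound the interpolation norm from above, both papers refine a Whitney decomposition at every scale. They glue doubly mollified averages with a partition of unity, and estimate the error through an integral representation derived in [ADD, Section 4]. For the bound from below, [D] adapts ideas of Gogatishvili, Koskela and Shanmugalingam [GKS]. It uses dyadic annuli, two Riesz potential terms and Hedberg's lemma [He].

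### What is new

The contribution is the proof, which makes three replacements.

* The Riesz potential argument is replaced by the fundamental theorem of calculus along rays (Step 2).
* The Whitney construction and its integral representation are replaced by one mollification and the chain rule (Step 3).
* The dyadic summation is replaced by an exact identity, which serves for both inclusions (Step 4).

The proof also gives results not stated in [D]: the two-sided formula (3) for the $K$-functional, the uniformity of (2) in $s$, and the two consequences in Section 3.

The tools themselves are known. Comparing a $K$-functional with a modulus of smoothness by mollification is classical; see [BS, Chapter 5], and [DT] for variable steps. Mollifiers with variable radius go back to Burenkov [Bu]; see also [HPR]. Scott and Du [SD] bound their error and gradient in unweighted $L^p$ by nonlocal energies on bounded Lipschitz domains, and Step 3 is a pointwise estimate of that kind.

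Rays are used in [ADD, Section 3], followed by a change of variables for each fixed direction. That change of variables does not respect a general $A_1$ weight, so we average over directions first. The modulus $\|D_tf\|$ below appears in [D]. Steps 1 and 5 are essentially calculations from [D], and we prove them in full.

## 2. Proof of the theorem

For $0<t\le\tau$ and $x\in\Omega$, let $B_t(x)=B(x,t\,d(x))$ and
$$
A_tg(x)=\frac1{|B_t(x)|}\int_{B_t(x)}|g(y)|\,dy,\qquad
D_tf(x)=\frac1{|B_t(x)|}\int_{B_t(x)}|f(y)-f(x)|\,dy .
$$
Steps 1–3 prove that
$$
K(f,t)\approx t\|f\|+\|D_tf\|\qquad(f\in X,\ 0<t\le\tau). \tag{3}
$$
Steps 4 and 5 deduce (2).

### Step 1. Averages are bounded

Since $d$ is 1-Lipschitz,
$$
(1-\tau)\,d(x)\le d(y)\le2\,d(x)\qquad\text{for }y\in B_\tau(x). \tag{4}
$$
Hence, by Tonelli's theorem and (1),
$$
\|A_tg\|\lesssim\int_\Omega|g(y)|\,d(y)^\alpha\left(\frac1{(t\,d(y))^n}\int_{|x-y|<\frac{t\,d(y)}{1-\tau}}\omega(x)\,dx\right)dy\lesssim\|g\|. \tag{5}
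$$

### Step 2. The lower bound for $K$

If $h\in W^{1,1}_{\rm loc}(\Omega)$, then at every Lebesgue point $x$ of $h$,
$$
D_th(x)\le d(x)\int_0^tA_r(\nabla h)(x)\,dr. \tag{6}
$$
Indeed, for smooth $h$ and $0<\varepsilon<t$, the fundamental theorem of calculus applied to $r\mapsto h(x+r\,d(x)z)$ gives
$$
\frac1{v_n}\int_{|z|<1}\big|h(x+t\,d(x)z)-h(x+\varepsilon\,d(x)z)\big|\,dz\le d(x)\int_\varepsilon^tA_r(\nabla h)(x)\,dr .
$$
For fixed $x$ and $\varepsilon$, both sides are continuous in $h\in W^{1,1}(B_t(x))$. So this inequality holds for all $h\in W^{1,1}_{\rm loc}(\Omega)$, and letting $\varepsilon\to0$ gives (6).

By (4), $d\cdot A_r(\nabla h)\lesssim A_r(d\,\nabla h)$. Also $D_tg\le|g|+A_tg$. Therefore (5) and (6) give
$$
\|D_tg\|\lesssim\|g\|\quad(g\in X),\qquad\|D_th\|\lesssim t\,\|d\,\nabla h\|\quad(h\in Y). \tag{7}
$$
If $f=g+h$, then $D_tf\le D_tg+D_th$ and $t\|f\|\le\|g\|+t\|h\|$. Taking the infimum over $h\in Y$ yields $t\|f\|+\|D_tf\|\lesssim K(f,t)$.

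### Step 3. The upper bound for $K$

Fix $\varphi\in C_c^\infty(B(0,1))$ with $\int\varphi=1$. The function
$$
u(x,r)=\int r^{-n}\varphi\Big(\frac{x-y}r\Big)f(y)\,dy
$$
is smooth on the open set $\{(x,r):x\in\Omega,\ 0<r<d(x)\}$. Its kernel is bounded by $C_nr^{-n}$, and the first derivatives of the kernel in $(x,r)$ are bounded by $C_nr^{-n-1}$. Subtracting a constant $c$ from $f$ subtracts $c$ from $u$. Thus, for all $x$, $r$ and $c$,
$$
|u(x,r)-c|+r\,|\nabla_{x,r}u(x,r)|\le C_n\,r^{-n}\int_{B(x,r)}|f(y)-c|\,dy .
$$

Put $h_t(x)=u(x,t\,d(x))$. Since $d$ is 1-Lipschitz, $h_t$ is locally Lipschitz, and $|\nabla h_t(x)|\le2\,|(\nabla_{x,r}u)(x,t\,d(x))|$ a.e. Taking $r=t\,d(x)$ and $c=f(x)$ in the last display, we obtain
$$
|f-h_t|+t\,d\,|\nabla h_t|\le C_n\,D_tf\qquad\text{a.e. in }\Omega. \tag{8}
$$
By (7), $\|D_tf\|<\infty$. Since $\|h_t\|\le\|f\|+\|f-h_t\|$, inequality (8) shows that $h_t\in Y$ and
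$$
K(f,t)\le t\|f\|+C_n\|D_tf\|.
$$
This proves (3).

### Step 4. Integration in $t$

For $0<\rho<\tau$,
$$
\rho^{-n-s}=\tau^{-n-s}+(n+s)\int_\rho^\tau t^{-n-s-1}\,dt .
$$
Take $\rho=|x-y|/d(x)$, multiply by $|f(x)-f(y)|\,d(x)^{\alpha-n}\omega(x)$, and integrate over $x\in\Omega$ and $y\in B_\tau(x)$. Tonelli's theorem gives
$$
\frac{[f]_{\rm loc}}{v_n}=\tau^{-s}\|D_\tau f\|+(n+s)\int_0^\tau\|D_tf\|\,\frac{dt}{t^{1+s}}. \tag{9}
$$
By (7), the first term on the right is $\lesssim\|f\|$.

For $t\ge\tau$ we have $\tau\|f\|\le K(f,t)\le\|f\|$, by the triangle inequality and the choice $h=0$. Combining this with (3) and (9),
$$
\|f\|_{s,1}\approx\Big(\frac1{1-s}+\frac1s\Big)\|f\|+\int_0^\tau\|D_tf\|\,\frac{dt}{t^{1+s}}\approx\frac{\|f\|}{s(1-s)}+[f]_{\rm loc}.
$$
This is the first equivalence in (2).

### Step 5. Distant pairs

By (4), the part of $[f]_{\rm full}$ where $|x-y|<\tau d(x)$ is comparable to $[f]_{\rm loc}$. It remains to show that the other pairs contribute $\lesssim\|f\|/s$.

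For $a>0$, let $k_a(z)=a^s(a+|z|)^{-n-s}$. In polar coordinates, $\int_{\mathbb R^n}k_a\le nv_n/s$. The superlevel sets of $k_a$ are balls centred at $0$, so integrating (1) over the levels gives
$$
\int_{\mathbb R^n}k_a(x-y)\,\omega(x)\,dx\le\frac{nv_n}s\,[\omega]\,\omega(y)\qquad\text{for a.e. }y\text{ and all }a>0. \tag{10}
$$

If $|x-y|\ge\tau d(x)$, then both $d(x)$ and $d(y)$ lie between $\delta(x,y)$ and $2|x-y|/\tau$. Hence
$$
\frac{|f(x)-f(y)|}{|x-y|^{n+s}}\,\delta(x,y)^{\alpha+s}\lesssim|f(x)|\,d(x)^\alpha k_{d(x)}(x-y)+|f(y)|\,d(y)^\alpha k_{d(y)}(x-y).
$$
Multiply by $\omega(x)$ and integrate. In the first term, integrate in $y$ first. In the second, integrate in $x$ first and use (10). Each term contributes $\lesssim\|f\|/s$, and the theorem is proved. ∎

## 3. Two consequences of the proof

### Fractional Poincaré inequalities

In [D, Theorem 4.1], a Poincaré inequality for the gradient is shown to be equivalent to a fractional one with the factor $(1-s)/(s(n+s))$. Inequality (8) removes the blow-up as $s\to0$. The integration in $t$ below is the argument that [D] credits to O. Domínguez.

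**Corollary.** *Let $\Omega$ be bounded, and suppose that*
$$
\inf_{c\in\mathbb R}\|h-c\|\le P\,\|d\,\nabla h\|\qquad\text{for all }h\in Y. \tag{11}
$$
*Then, for all $0<s<1$,*
$$
\inf_{c\in\mathbb R}\|f-c\|\le C_n(1+P)\,\tau^{s-1}(1-s)\,[f]_{\rm loc}\qquad\text{for all }f\in X. \tag{12}
$$
*Conversely, if (12) holds for one $s$ with some constant, then (11) holds with some $P$.*

*Proof.* By (11) and (8), for $0<t\le\tau$,
$$
t\inf_c\|f-c\|\le t\|f-h_t\|+Pt\,\|d\,\nabla h_t\|\le C_n(1+P)\|D_tf\| .
$$
Integrating against $t^{-1-s}\,dt$ over $(0,\tau)$ and using (9) gives (12). For the converse, (7) and (9) give $(1-s)[h]_{\rm loc}\lesssim\|d\,\nabla h\|$ for all $h\in Y$. ∎

Hypothesis (11) holds on bounded John domains [D, proof of Corollary 4.1]. For related inequalities on John domains, with the factor $1-s$ and an unweighted right-hand side, see Huang, Lahti, Li and Wang [HLLW].

### Other exponents

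Let $1\le p<\infty$, keep $\omega\in A_1$, and set $\|f\|_p=\big\||f|^p\big\|^{1/p}$. Define $X_p$, $Y_p$ and $K_p$ using this norm. Define $[f]_{{\rm loc},p}^p$ and $[f]_{{\rm full},p}^p$ by replacing $|f(x)-f(y)|$ with its $p$-th power, and $s$ with $sp$, in the two seminorms.

**Proposition.** *For $f\in X_p$, with constants that may also depend on $p$,*
$$
\int_0^\infty K_p(f,t)^p\,\frac{dt}{t^{1+sp}}\approx\frac{\|f\|_p^p}{s(1-s)}+[f]_{{\rm loc},p}^p\approx\frac{\|f\|_p^p}{s(1-s)}+[f]_{{\rm full},p}^p .
$$

*Proof.* Let $D_{t,p}f(x)$ be the $L^p$ mean of $|f-f(x)|$ over $B_t(x)$. The argument of Step 2, with Hölder's inequality along each ray and with $L^p$-Lebesgue points, gives
$$
(D_{t,p}g)^p\le2^{p-1}\big(|g|^p+A_t(|g|^p)\big),\qquad
(D_{t,p}h)^p\le t^{p-1}d^{\,p}\int_0^tA_r(|\nabla h|^p)\,dr
$$
almost everywhere. Using (4) and applying (5) to $|g|^p$ and $|d\,\nabla h|^p$, we get
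$$
t\|f\|_p+\|D_{t,p}f\|_p\lesssim K_p(f,t)\qquad(0<t\le\tau).
$$
The reverse inequality follows from (8), since $D_tf\le D_{t,p}f$. Steps 4 and 5 now apply to the $p$-th powers, with $sp$ in place of $s$ in (9) and (10). The coefficient of $\|f\|_p^p$ comes from
$$
\int_0^\infty\min(1,t)^p\,\frac{dt}{t^{1+sp}}=\frac1{p\,s(1-s)}.\qquad∎
$$

Taking $\omega\equiv1$ and replacing $\alpha$ with $\alpha p$ recovers [ADD, Theorem 1.1].

## References

Numbered results in [ADD] and [D] refer to the arXiv versions.

[ADD] G. Acosta, I. Drelichman, R. G. Durán, *Weighted fractional Sobolev spaces as interpolation spaces in bounded domains*, Math. Nachr. 296 (2023), 4374–4385; arXiv:2112.03416.

[BS] C. Bennett, R. Sharpley, *Interpolation of Operators*, Academic Press, 1988.

[Bu] V. I. Burenkov, *Sobolev Spaces on Domains*, Teubner, 1998.

[D] I. Drelichman, *An interpolation result for $A_1$ weights with applications to fractional Poincaré inequalities*, Ann. Fenn. Math. 49 (2024), 319–332; arXiv:2310.18453.

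[DT] Z. Ditzian, V. Totik, *Moduli of Smoothness*, Springer, 1987.

[GKS] A. Gogatishvili, P. Koskela, N. Shanmugalingam, *Interpolation properties of Besov spaces defined on metric spaces*, Math. Nachr. 283 (2010), 215–231.

[He] L. I. Hedberg, *On certain convolution inequalities*, Proc. Amer. Math. Soc. 36 (1972), 505–510.

[HLLW] M. Huang, P. Lahti, J. Li, Z. Wang, *Boxing inequalities for relative fractional perimeter and fractional Poincaré-type inequalities on John domains with the BBM factor*, arXiv:2604.21506.

[HPR] M. Hintermüller, K. Papafitsoros, C. N. Rautenberg, *Variable step mollifiers and applications*, arXiv:1910.02751.

[SD] J. M. Scott, Q. Du, *Nonlocal problems with local boundary conditions I: function spaces and variational principles*, arXiv:2307.08855.
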